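\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uns}{\mathrm{u}}
\newcommand{\sta}{\mathrm{s}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Stokes constant of $L_3$: Nonvanishing by divergence of a power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Restricted Planar Circular 3-Body Problem, the Lagrange point $L_3$ is a
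saddle-center with one dimensional stable and unstable manifolds. Baldom\'a, Giralt
and Guardia found an asymptotic formula for the exponentially small gap between these
manifolds as the mass ratio tends to zero. Its leading coefficient is the Stokes
constant of a parameter-free inner equation, and Baldom\'a, Capi\'nski, Giralt and
Guardia proved with the help of a computer that this constant is not zero. We give a
short proof of their theorem which can be checked by hand. If the constant were zero,
a power series solution of the inner equation would converge. An induction shows that
its coefficients satisfy $54n^2\le a_{n+1}/a_n\le 54(n+1)^2$, so it does not.
\end{abstract}

\tableofcontents

\section{Introduction and main result}\label{sec:intro}

Two bodies of masses $1-\mu$ and $\mu$, with $0<\mu\le\frac12$, revolve in circles
around their center of mass and attract a massless particle that moves in their plane.
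This is the Restricted Planar Circular $3$-Body Problem (RPC3BP). In a frame that turns
with the two massive bodies, the Hamiltonian of the particle is
\[
 H(q,p;\mu)=\frac{\norm{p}^2}{2}-(q_1p_2-q_2p_1)
 -\frac{1-\mu}{\norm{q-(\mu,0)}}-\frac{\mu}{\norm{q-(\mu-1,0)}},
 \qquad q,p\in\mathbb{R}^2 .
\]
One of its five equilibria, $L_3$, lies on the $q_1$-axis, on the far side of the heavy
body. It is a saddle-center, and it is natural to ask whether its unstable and stable
curves join to form a homoclinic loop.

For small $\mu$, one branch of each curve goes around the Lagrange point $L_5$. Take
symplectic polar coordinates $(r,\theta,R,G)$, and let $P^{\uns}$ and $P^{\sta}$ be the
values of $(r,R,G)$ at which these two branches first meet the section
$\Sigma=\{\theta=\frac\pi2,\ r>1\}$. Baldom\'a, Giralt and Guardia obtained the
following formula.

\begin{theorem}[\cite{BGG22,BGG23}]\label{thm:formula}
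As $\mu\to0^+$,
\[
 \norm{P^{\uns}-P^{\sta}}=\sqrt[3]{4}\,\mu^{\frac13}e^{-\frac{A}{\sqrt\mu}}
 \left[|\Theta|+\OO\left(\frac1{|\log\mu|}\right)\right].
\]
Here $A\approx0.177744$ is given by an explicit integral, and $\Theta\in\CC$ is the
Stokes constant defined by \cite[Theorem 2.7]{BGG22}, which is recalled as
Theorem~\ref{thm:inner} below.
\end{theorem}

If $\Theta$ were zero, this formula would only be an upper bound. Baldom\'a,
Capi\'nski, Giralt and Guardia excluded that possibility in \cite{BCGG23}. Our purpose
is to give an elementary proof of their theorem.

\begin{theorem}\label{thm:main}
The Stokes constant $\Theta$ is different from zero.
\end{theorem}

The proof in \cite{BCGG23}, the only one we know of, builds on \cite{BCGS23}. It
constructs two solutions of the inner equation by a contraction argument with explicit
constants, and then separates them by integrating the equation in interval arithmetic
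for about $2000$ units of time. The proof below needs neither explicit bounds on these
solutions nor any numerical integration. It works with their common formal series, of
which only terms of degree at most two have to be computed.

The principle behind it is classical: a formal solution converges when there is no
Stokes phenomenon. See \cite{MR82} for planar saddle-nodes, and
\cite[Proposition 3]{BGLP26} for the inner equation of the fifth order KdV equation.
Gelfreich and Sauzin \cite{GS01} used the formal solution to prove that the splitting
constant of the H\'enon map is not zero. Closest to our approach is the work of Costin,
Costin and Kohut \cite{CCK04}, who bounded a Stokes constant of $2v''-t+v^{-2}=0$ away
from zero by an induction on the coefficients of the formal solution. Weighted norms on
such coefficients are also a known tool, see for instance \cite{KS24}. What we add is a
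set of variables in which the inner equation of $L_3$ has a simple recurrence, and an
induction in which the coefficients, being log-convex, serve as their own majorants.

\begin{remark}
By Theorems~\ref{thm:formula} and~\ref{thm:main}, $P^{\uns}\neq P^{\sta}$ for all small
$\mu>0$. This is the starting point of \cite{BGG23b}, where two-round homoclinic orbits
to $L_3$ and chaotic motions near it are constructed.
\end{remark}

In Section~\ref{sec:inner} we recall the inner equation and the definition of $\Theta$,
which is all that we take from earlier work, and we introduce the new variables.
Section~\ref{sec:strategy} reduces Theorem~\ref{thm:main} to a convergence statement
(Theorem~\ref{thm:convergence}) and a growth statement (Theorem~\ref{thm:growth}).
They are proven in Sections~\ref{sec:convergence} and~\ref{sec:growth}. The change of
variables is verified in Appendix~\ref{app:change}.

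\section{The inner equation and its Stokes constant}\label{sec:inner}

The inner Hamiltonian of \cite{BGG22,BCGG23} is
\begin{equation}\label{def:H}
 \HH(U,W,X,Y)=W+XY-\frac34U^{\frac23}W^2
 -\frac1{3U^{\frac23}}\left(\frac1{\sqrt{1+\JJ}}-1\right),
\end{equation}
where
\begin{equation}\label{def:J}
\begin{split}
 \JJ={}&\frac{4W^2}{9U^{\frac23}}-\frac{16W}{27U^{\frac43}}+\frac{16}{81U^2}
 +\frac{4(X+Y)}{9U}\left(W-\frac2{3U^{\frac23}}\right)\\
 &-\frac{4i(X-Y)}{3U^{\frac23}}-\frac{X^2+Y^2}{3U^{\frac43}}+\frac{10XY}{9U^{\frac43}} .
\end{split}
\end{equation}
The function $\JJ$ will always be small, and the square root is the principal one. The
equations of motion are
\begin{equation}\label{eq:flow}
 \dot U=\partial_W\HH,\qquad \dot W=-\partial_U\HH,\qquad
 \dot X=i\partial_Y\HH,\qquad \dot Y=-i\partial_X\HH .
\end{equation}
Orbits written as graphs $Z(U)=(W(U),X(U),Y(U))$ satisfy the \emph{inner equation}
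\begin{equation}\label{eq:inner}
 \partial_W\HH\,\frac{dZ}{dU}=\big(-\partial_U\HH,\ i\partial_Y\HH,\ -i\partial_X\HH\big).
\end{equation}
For $\rho>0$, let
\[
 \DD^{\uns}_\rho=\{U\in\CC:\ |U|>\rho,\ \Re U\le0\},\qquad
 \DD^{\sta}_\rho=-\DD^{\uns}_\rho .
\]
Each of these sets carries a branch of $U^{\frac13}$, and the two branches agree on the
negative imaginary axis. The next statement defines $\Theta$. It is
\cite[Theorem 2.7]{BGG22}, restricted to smaller domains and with less precise bounds.

\begin{theorem}[\cite{BGG22}]\label{thm:inner}
For $\rho$ large enough and $\diamond=\uns,\sta$, equation \eqref{eq:inner} has an
analytic solution $Z^\diamond=(W^\diamond,X^\diamond,Y^\diamond)$ on $\DD^\diamond_\rho$
with
\[
 W^\diamond=\OO\big(|U|^{-\frac83}\big),\qquad
 X^\diamond,\,Y^\diamond=\OO\big(|U|^{-\frac43}\big).
\]
There are a constant $\Theta\in\CC$ and a function $\chi(U)=\OO(|U|^{-1})$ such that,
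for $U$ on the negative imaginary axis with $|U|>\rho$,
\begin{equation}\label{eq:difference}
 Z^{\uns}(U)-Z^{\sta}(U)=\Theta e^{-iU}\big((0,0,1)+\chi(U)\big).
\end{equation}
\end{theorem}

The fractional powers of $U$ disappear from \eqref{eq:inner} in the variables
\begin{equation}\label{def:variables}
 z=-\frac2{27U^2},\quad w=1-\frac32U^{\frac23}W,\quad
 a=-\frac34U^{\frac13}(X+Y),\quad b=-\frac i6U^{-\frac23}(X-Y).
\end{equation}
We write $D=z\frac{d}{dz}=-\frac U2\frac{d}{dU}$ and
\begin{equation}\label{def:SFGv}
\begin{aligned}
 S&=(1+4b)^2-\tfrac83z(w+a)^2, &\qquad \FF&=(w+a)S^{-\frac32},\\
 \GG&=(1+4b)S^{-\frac32}, & v&=w+\tfrac43z\FF .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:change}
In the variables \eqref{def:variables} one has $1+\JJ=S$, and the inner equation becomes
\begin{equation}\label{eq:system}
 v\,(6D+1)w=2-\GG,\qquad v\,(6D+1)a=\frac bz-\GG,\qquad v\,(9D-3)b=a-z\FF .
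\end{equation}
\end{lemma}

This is an application of the chain rule, written out in Appendix~\ref{app:change}.

\section{Scheme of the proof of the main result}\label{sec:strategy}

By a \emph{formal solution} we mean a solution of \eqref{eq:system} in $\CC[[z]]$ of the
form
\[
 w=1+\sum_{n\ge1}w_nz^n,\qquad a=\sum_{n\ge1}a_nz^n,\qquad b=\sum_{n\ge1}b_nz^n,
\]
where $S^{-\frac32}$ is expanded by the binomial series around $S=1$. The first step of
the proof relates $\Theta$ to formal solutions.

\begin{theorem}\label{thm:convergence}
If $\Theta=0$, then \eqref{eq:system} has a formal solution which converges near $z=0$.
\end{theorem}

The second step concerns only the coefficients, and makes no reference to $\Theta$.

\begin{theorem}\label{thm:growth}
Any formal solution of \eqref{eq:system} has real coefficients, with $a_1=7$ and
\[
 54n^2\le\frac{a_{n+1}}{a_n}\le54(n+1)^2\qquad\text{for all }n\ge1 .
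\]
\end{theorem}

By Theorem~\ref{thm:growth} and the ratio test, the series $a$ has radius of convergence
zero. Hence Theorem~\ref{thm:convergence} forces $\Theta\ne0$, which is
Theorem~\ref{thm:main}.

\section{Convergence when the Stokes constant vanishes}\label{sec:convergence}

Let $V^{\uns}(U)$ and $V^{\sta}(U)$ be the triples $(w,a,b)$ that correspond to
$Z^{\uns}$ and $Z^{\sta}$ under \eqref{def:variables}. They solve \eqref{eq:system} and,
by Theorem~\ref{thm:inner}, they satisfy
\begin{equation}\label{eq:decay}
 w-1=\OO(|U|^{-2}),\qquad a=\OO(|U|^{-1}),\qquad b=\OO(|U|^{-2}).
\end{equation}
We first check that these bounds determine the solution.

\begin{lemma}\label{lem:unique}
Two solutions of \eqref{eq:system} which are defined for large real $U>0$ and satisfy
\eqref{eq:decay} coincide for all large $U$.
\end{lemma}

\begin{proof}
Put $h=\frac14(w-1)$, $c=\frac{2a}{9U}$ and $N=(h,b,c)^T$, so that \eqref{eq:decay}
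reads $N=\OO(U^{-2})$. Denote by $\OO_k$ any function of $(U^{-1},N)$ which is analytic
at the origin of $\CC^4$ and has no terms of degree less than $k$. Since
\[
 z(w+a)=-\frac{2w}{27U^2}-\frac c{3U}=\OO_2,\qquad
 -\frac83z(w+a)^2=\Big(\frac{4w}{9U}+2c\Big)^2=\OO_2,
\]
we have $z\FF=\OO_2$, $\GG=1-8b+\OO_2$ and $v=1+4h+\OO_2$. With $'=\frac d{dU}$, system
\eqref{eq:system} is
\begin{alignat*}{2}
 h'&=\frac1{12U}\Big(w-\frac{2-\GG}v\Big)&&=\frac{2(h-b)}{3U}+\OO_3,\\
 b'&=-\frac{2b}{3U}-\frac1v\Big(c-\frac{2z\FF}{9U}\Big)&&=-c-\frac{2b}{3U}+4hc+\OO_3,\\
 c'&=-\frac{2c}{3U}+\frac{b-z\GG}v&&=b-\frac{2c}{3U}-z-4hb+\OO_3 .
\end{alignat*}
Therefore the difference $\delta$ of two solutions with $N=\OO(U^{-2})$ satisfies
\[
 \delta'=\left[\begin{pmatrix}0&0&0\\0&0&-1\\0&1&0\end{pmatrix}
 +\frac2{3U}\begin{pmatrix}1&-1&0\\0&-1&0\\0&0&-1\end{pmatrix}
 +\OO(U^{-2})\right]\delta .
\]
For the Hermitian norm $|\cdot|$ of $\CC^3$, the first matrix is skew-adjoint and the
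second has operator norm at most $2$. Thus, for large $U$,
\[
 \big(|\delta|^2\big)'\ge-\Big(\frac8{3U}+\OO(U^{-2})\Big)|\delta|^2\ge-\frac3U|\delta|^2 .
\]
So $U^3|\delta|^2$ is nondecreasing. It is also nonnegative and $\OO(U^{-1})$, hence
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
System \eqref{eq:system} involves $U$ only through $z$ and $D$, so it is invariant under
$U\mapsto-U$. By Lemma~\ref{lem:unique} and analytic continuation,
\begin{equation}\label{eq:symmetry}
 V^{\sta}(U)=V^{\uns}(-U)\qquad\text{for }U\in\DD^{\sta}_\rho .
\end{equation}
Suppose that $\Theta=0$, and let $t>\rho$. By \eqref{eq:difference},
$V^{\uns}(-it)=V^{\sta}(-it)$. Then \eqref{eq:symmetry} gives
\[
 V^{\sta}(it)=V^{\uns}(-it)=V^{\sta}(-it)=V^{\uns}(it).
\]
Hence $V^{\uns}$ and $V^{\sta}$ agree on both halves of the imaginary axis, and together
they define one analytic function on $\{|U|>\rho\}$. It is even by \eqref{eq:symmetry}
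and tends to $(1,0,0)$ at infinity by \eqref{eq:decay}. It is therefore an analytic
function of $z$ near $z=0$, and its Taylor series is a convergent formal solution.
\end{proof}

\section{Growth of the coefficients of the formal solution}\label{sec:growth}

In this section we prove Theorem~\ref{thm:growth}. We fix a formal solution and denote
by $f_n$ the coefficient of $z^n$ in a series $f$.

\subsection{The recurrence and its first terms}

We have $v_0=\FF_0=\GG_0=1$. At lowest order, the last two equations of
\eqref{eq:system} give $b_1=1$ and $a_1=6b_1+1=7$. For $n\ge1$, the definition of $v$
and the three equations give
\begin{align}
 v_n&=w_n+\tfrac43\FF_{n-1},\label{rec:v}\\
 (6n+2)w_n&=-\GG_n-\tfrac43\FF_{n-1}-\sum_{j=1}^{n-1}(6j+1)w_jv_{n-j},\label{rec:w}\\
 b_{n+1}&=(6n+1)a_n+\GG_n+\sum_{j=1}^{n-1}(6j+1)a_jv_{n-j},\label{rec:b}\\
 a_{n+1}&=(9n+6)b_{n+1}+\FF_n+\sum_{j=1}^{n}(9j-3)b_jv_{n+1-j}.\label{rec:a}
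\end{align}
The series $w$ enters $S$ only in a term multiplied by $z$. Hence $\GG_n$ and
$\FF_n-w_n$ are real polynomials in $a_1,\dots,a_n$, $b_1,\dots,b_n$ and
$w_1,\dots,w_{n-1}$. So the recurrence determines $w_n$, $v_n$, $b_{n+1}$, $a_{n+1}$ in
this order, and all the coefficients are real.

If only the first terms on the right of \eqref{rec:b} and \eqref{rec:a} were present, we
would get $a_{n+1}/a_n=(9n+6)(6n+1)$. To control the others, we prove by induction that,
for all $n\ge1$,
\begin{equation}\label{eq:induction}
 |w_n|,|v_n|\le\tfrac25a_n,\qquad (9n+6)|b_{n+1}|\le2a_{n+1},\qquad
 54n^2\le\frac{a_{n+1}}{a_n}\le54(n+1)^2 .
\end{equation}
For $n=1$ we compute. Since $S=1+\frac{16}3z+\cdots$, we have $S^{-\frac32}=1-8z+\cdots$,
and then
\begin{gather*}
 \GG_1=4-8=-4,\qquad w_1=\tfrac18\big(4-\tfrac43\big)=\tfrac13,\qquad v_1=\tfrac53,\qquad
 \FF_1=\tfrac13+7-8=-\tfrac23,\\
 b_2=49-4=45,\qquad a_2=675-\tfrac23+10=\tfrac{2053}3 .
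\end{gather*}
These values satisfy \eqref{eq:induction}.

\emph{For the rest of the proof we fix $n\ge2$ and assume \eqref{eq:induction} for the
indices $1,\dots,n-1$.} In particular $a_1,\dots,a_n$ are positive and, as $b_1=1$ and
$a_1=7$,
\begin{equation}\label{eq:b}
 (9j-3)|b_j|\le2a_j\quad\text{and}\quad|b_j|\le\tfrac17a_j\qquad\text{for }1\le j\le n .
\end{equation}

\subsection{Estimates for the nonlinear terms}

\begin{lemma}\label{lem:convolution}
Let $\sigma_m=\sum_{j=1}^{m-1}a_ja_{m-j}$. Then
\[
 \sigma_m\le\tfrac7{54}a_m\quad(2\le m\le n),\qquad
 \sum_{j=1}^{n-1}(6j+1)a_ja_{n-j}\le a_n,\qquad \sigma_{n+1}\le7na_n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:induction}, the ratios $a_{j+1}/a_j$, $1\le j\le n-1$, are nondecreasing.
Hence $a_j/a_1\le a_{m-1}/a_{m-j}$ whenever $1\le j<m\le n+1$, because each side is a
product of $j-1$ consecutive ratios. Thus $\sigma_m\le7(m-1)a_{m-1}$. For $m=n+1$ this
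is the third claim. For $2\le m\le n$ we use $a_m\ge54(m-1)^2a_{m-1}$ to obtain
\[
 \sigma_m\le\frac7{54(m-1)}\,a_m,
\]
which gives the first. By the symmetry $j\leftrightarrow n-j$, the sum in the second
claim equals $(3n+1)\sigma_n$. Since $3n+1\le7(n-1)$, it is at most $\frac{49}{54}a_n$.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
One has $|\GG_n|\le\frac{18}7a_n$, $|\FF_n-w_n|\le6a_n$ and $|\FF_{n-1}|\le\frac19a_n$.
\end{lemma}

\begin{proof}
None of the three quantities depends on $w_n$, so we may evaluate \eqref{def:SFGv} with
$w_n$ replaced by $0$. On the algebra $\CC[[z]]/(z^{n+1})$ consider the norm
\[
 \norm f=|f_0|+\frac7{54}\max_{1\le j\le n}\frac{|f_j|}{a_j}.
\]
The first claim of Lemma~\ref{lem:convolution} gives $\norm{fg}\le\norm f\norm g$ when
$f_0=g_0=0$, and hence for all $f$ and $g$. By the binomial series,
$\norm{(1-f)^{-s}}\le(1-\norm f)^{-s}$ if $s>0$, $f_0=0$ and $\norm f<1$. From
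\eqref{eq:induction} and \eqref{eq:b},
\[
 \norm z=\tfrac1{54},\qquad \norm b\le\tfrac1{54},\qquad
 \norm{(1+4b)^{-1}}\le\tfrac{27}{25},\qquad
 \norm{w+a}\le1+\tfrac7{54}\cdot\tfrac75<\tfrac65 .
\]
Write $S=(1+4b)^2(1-T)$, where $T=\frac83z(w+a)^2(1+4b)^{-2}$. Then
\[
 \norm T\le\tfrac83\cdot\tfrac1{54}\big(\tfrac65\cdot\tfrac{27}{25}\big)^2
 =\tfrac{1296}{15625}<\tfrac1{12},\qquad
 \norm{(1-T)^{-\frac32}}\le\big(\tfrac{12}{11}\big)^{\frac32}<\tfrac87 .
\]
Since $\GG=(1+4b)^{-2}(1-T)^{-\frac32}$ and $\FF=(w+a)(1+4b)^{-1}\GG$, we get
\[
 \norm\GG\le\big(\tfrac{27}{25}\big)^2\cdot\tfrac87=\tfrac{5832}{4375}<\tfrac43,\qquad
 \norm\FF\le\tfrac65\cdot\tfrac{27}{25}\cdot\tfrac43=\tfrac{216}{125}<\tfrac{16}9 .
\]
As $\GG_0=\FF_0=1$, it follows that $|\GG_j|\le\frac{54}7\cdot\frac13a_j=\frac{18}7a_j$
and $|\FF_j|\le\frac{54}7\cdot\frac79a_j=6a_j$ for $1\le j\le n$. Finally,
$6a_{n-1}\le\frac19a_n$ by \eqref{eq:induction}.
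\end{proof}

\subsection{The inductive step}

\begin{proof}[End of the proof of Theorem~\ref{thm:growth}]
We insert Lemmas~\ref{lem:convolution} and~\ref{lem:nonlinear} into the recurrence. By
\eqref{rec:w},
\[
 14|w_n|\le(6n+2)|w_n|\le\big(\tfrac{18}7+\tfrac4{27}+\tfrac4{25}\big)a_n\le3a_n .
\]
By \eqref{rec:v}, both $|w_n|$ and $|v_n|$ are then at most
$(\frac3{14}+\frac4{27})a_n\le\frac25a_n$. This is the first part of
\eqref{eq:induction}, and it also gives $|\FF_n|\le7a_n$. Next, by \eqref{rec:b},
\eqref{rec:a} and \eqref{eq:b},
\begin{align*}
 |b_{n+1}-(6n+1)a_n|&\le\big(\tfrac{18}7+\tfrac25\big)a_n\le3a_n,\\
 |a_{n+1}-(9n+6)b_{n+1}|&\le7a_n+\tfrac45\sigma_{n+1}
 \le\big(7+\tfrac{28}5n\big)a_n\le(9n+6)a_n .
\end{align*}
The first line shows that $b_{n+1}\ge2a_n>0$, and the second then gives
$a_{n+1}\ge\frac12(9n+6)b_{n+1}$. This is the second part of \eqref{eq:induction}.
Together, the two lines yield
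\[
 (9n+6)(6n-3)\le\frac{a_{n+1}}{a_n}\le(9n+6)(6n+5).
\]
The left side equals $54n^2+9(n-2)\ge54n^2$, and the right side is less than
$54(n+1)^2$. This closes the induction.
\end{proof}

We end with a comment that is not needed for Theorem~\ref{thm:main}.

\begin{remark}
We have used the inner Hamiltonian exactly as it is written in \cite{BCGG23}, but the
inductive step does not see the signs of the nonlinear terms. For example, reverse the
sign of the last term of \eqref{def:H} and that of the term containing $X-Y$ in
\eqref{def:J}. The result is Hill's problem, the classical limit of the RPC3BP near the
light body, with positions $-\frac49U^{-\frac13}(w+a)$ and $U^{\frac23}(1-4b)$. In
\eqref{def:SFGv} and \eqref{eq:system}, $1+4b$ becomes $1-4b$, $\FF$ changes sign, and
$2-\GG$ becomes $\GG$. One finds
$(b_1,a_1,w_1,v_1,b_2,a_2)=(1,5,\frac53,\frac13,47,\frac{2053}3)$. The estimates above
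hold with $a_1$ replaced by its upper bound $7$, so this formal solution diverges too.
\end{remark}

\appendix
\section{Computation of the inner equation in the new variables}\label{app:change}

Here we prove Lemma~\ref{lem:change}. Expanding the squares and comparing with
\eqref{def:J}, one finds
\[
 1+\JJ=\Big(1-\frac{2i(X-Y)}{3U^{\frac23}}\Big)^2
 +\Big(\frac{2W}{3U^{\frac13}}-\frac4{9U}+\frac{X+Y}{3U^{\frac23}}\Big)^2
 =(1+4b)^2+\frac{16(w+a)^2}{81U^2}=S .
\]
Moreover, $W-\frac34U^{\frac23}W^2=\frac13U^{-\frac23}(1-w^2)$. Therefore
\[
 \HH=XY+\tfrac13U^{-\frac23}E,\qquad\text{where}\quad E(z,w,a,b)=2-w^2-S^{-\frac12},
\]
and, by \eqref{def:SFGv},
\[
 \partial_wE=-2v,\qquad \partial_aE=-\tfrac83z\FF,\qquad \partial_bE=4\GG,\qquad
 \partial_zE=-\tfrac43(w+a)\FF .
\]
In particular $\partial_W\HH=-\frac12\partial_wE=v$. So \eqref{eq:inner} consists of the
last three equations of \eqref{eq:flow}, with the dot read as $v\frac d{dU}$. We shall
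use that
\begin{equation}\label{eq:dot}
 v\frac d{dU}\big(U^\nu f\big)=U^{\nu-1}v\,(\nu-2D)f .
\end{equation}

\paragraph{The equations for $a$ and $b$.}
By the chain rule,
\begin{align*}
 \dot X&=i\partial_Y\HH=iX-\tfrac29U^{-\frac43}\GG+\tfrac{2i}3U^{-\frac13}z\FF,\\
 \dot Y&=-i\partial_X\HH=-iY-\tfrac29U^{-\frac43}\GG-\tfrac{2i}3U^{-\frac13}z\FF .
\end{align*}
We add and subtract these equations, substitute $X+Y=-\frac43U^{-\frac13}a$ and
$X-Y=6iU^{\frac23}b$, and apply \eqref{eq:dot}. This gives
\begin{align*}
 \tfrac49U^{-\frac43}v\,(6D+1)a&=-6U^{\frac23}b-\tfrac49U^{-\frac43}\GG,\\
 -\tfrac{4i}3U^{-\frac13}v\,(9D-3)b&=-\tfrac{4i}3U^{-\frac13}(a-z\FF),
\end{align*}
which are the last two equations of \eqref{eq:system}.

\paragraph{The equation for $w$.}
At fixed $(W,X,Y)$, the operator $U\partial_U$ sends $(z,w,a,b)$ to
$\big(-2z,\frac23(w-1),\frac13a,-\frac23b\big)$. Hence
\[
 \tfrac92U^{\frac53}\partial_U\HH=-E+4z(w+a)\FF-2(w-1)v-\tfrac43za\FF-4b\GG .
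\]
Since $S^{-\frac12}=S\cdot S^{-\frac32}=(1+4b)\GG-\frac83z(w+a)\FF$, the right side equals
\[
 \GG-2+w^2+\tfrac43zw\FF-2(w-1)v=\GG-2+(2-w)v .
\]
On the other hand, $W=\frac23U^{-\frac23}(1-w)$ and \eqref{eq:dot} give
\[
 \tfrac92U^{\frac53}\dot W=v\,(6D+1)w-(2-w)v .
\]
Thus $\dot W+\partial_U\HH=0$ is the first equation of \eqref{eq:system}. \qed

\end{document}
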